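\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gci}{gci}
\DeclareMathOperator{\BAR}{Bar}

\title{Normalizing extensions and the growth of covariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a connected graded domain whose trivial module has a finite free resolution of length $d$, and let $A$ be a connected graded algebra which is free over $R$ on normalizing elements. We prove that the growth exponent of the Ext-algebra of the fibre $A/AR_+$ is at least that of the Ext-algebra of $A$, and exceeds it by at most $d$. Both bounds are sharp, and the fibre of a regular algebra has a rational Poincar\'e series. It follows that the covariant ring of every dual reflection group is a complete intersection of growth type. This answers a question of Kirkman, Kuzmanovich and Zhang for all group coactions. The same conclusion holds for infinite grading groups under a freeness hypothesis, and for reflection Hopf algebras with normalizing generators. Without such a hypothesis the answer is negative, already for an action of $S_3$ in dimension three. The proof uses the fact that homogeneous normal elements of a finitely generated connected graded domain commute up to scalars.
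\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero. By the theorem of Shephard, Todd and Chevalley \cite{ST,Che}, the invariants of a finite reflection group $W\subseteq GL(V)$ form a polynomial ring $\kk[u_1,\dots,u_d]$. The elements $u_i$ are a regular sequence in $\kk[V]$, so the coinvariant algebra $\kk[V]/(u_1,\dots,u_d)$ is a complete intersection. This fact has a homological form which mentions neither groups nor regular sequences. Gulliksen proved that a local ring is a complete intersection exactly when the Betti numbers of its residue field grow polynomially \cite{Gul}. Avramov proved that the target of a flat local homomorphism is a complete intersection exactly when its source and its fibre are \cite{Avr}. In this paper we compare Betti numbers along a flat extension of a regular base which is not commutative.

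The motivation comes from the invariant theory of Artin--Schelter (AS) regular algebras \cite{AS}. Let a semisimple Hopf algebra $H$ act homogeneously and inner faithfully on a noetherian AS regular domain $A$. Following Kirkman, Kuzmanovich and Zhang \cite{KKZ}, we call $H$ a \emph{reflection Hopf algebra} if $A^H$ is AS regular. Its \emph{covariant ring} $C(A)$ is the quotient of $A$ by the two-sided ideal generated by the invariants of positive degree. An action of the dual group algebra $\kk^G$ is a grading $A=\bigoplus_{g\in G}A_g$, with invariant ring $A_e$. If $\kk^G$ is a reflection Hopf algebra and $A$ is generated in degree one, then $G$ is a \emph{dual reflection group}. Examples and classifications can be found in \cite{GKMV,BR,Cra}.

For a connected graded algebra $D$ put
\begin{equation}\label{eq:gci}
P_D(y,s)=\sum_{n,j}\dim\Tor^D_n(\kk,\kk)_j\,y^ns^j,\qquad
\gci(D)=\limsup_{n\to\infty}\ \log_n\sum_{i\le n}\dim\Tor_i^D(\kk,\kk).
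\end{equation}
Thus $\gci(D)$ is the growth exponent of the Ext-algebra of $D$. If it is finite, $D$ is a \emph{complete intersection of growth type} \cite[Definitions 1.1 and 1.5]{KKZ2}. Question 0.7 of \cite{KKZ} asks whether $C(A)$ has this property for every dual reflection group, or more generally for every reflection Hopf algebra. The answer is positive when $C(A)$ is the quotient of $A$ by a regular sequence of normalizing elements \cite[Theorem 1.12]{KKZ2}. However, the generators of $A^H$ need not be normal, even in $A^H$, and this ring may have very few normal elements. Ait Mohamed and El-Baz recently gave a positive answer for dual reflection groups of iterated Ore extensions with homogeneous variables \cite{AE}. They build the minimal resolution of the trivial module one Ore variable at a time.

Our first result requires no presentation of the algebras. Let $R$ be a graded subalgebra of a connected graded algebra $A$. We call $A$ a \emph{free normalizing extension} of $R$ if the right $R$-module $A$ has a homogeneous basis $\{f_i\}_{i\in I}$, possibly infinite, such that
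\[
Rf_i=f_iR\quad\text{for all }i\in I.
\]
Then $R_+A=AR_+$, where $R_+$ is the augmentation ideal of $R$, and the algebra $C=A/AR_+$ is the \emph{fibre} of the extension.

\begin{introtheorem}\label{thm:main}
Let $R$ be a connected graded domain such that $\Tor^R_*(\kk,\kk)$ is finite-dimensional, and let $A$ be a free normalizing extension of $R$ with fibre $C$. Then
\[
\gci(A)\le\gci(C)\le\gci(A)+\gldim R.
\]
In particular, $A$ is a complete intersection of growth type if and only if $C$ is. If $\Tor^A_*(\kk,\kk)$ is finite-dimensional, then $P_C(y,s)$ is a rational function.
\end{introtheorem}

Neither algebra is assumed to be noetherian, Gorenstein, generated in degree one or of finite Gelfand--Kirillov dimension. Both bounds are attained (Example \ref{ex:sharp}). They have the same form as the bounds of \cite[Theorem 1.11(a)]{KKZ2} for the quotient by a regular normal element, with $\gldim R$ in place of $1$.

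Our second result is the application to covariant rings. Gradings by groups are assumed to refine the $\mathbb N$-grading, and the covariant ring of a grading is the quotient by the ideal generated by $(A_e)_+$.

\begin{introtheorem}\label{thm:cov}
Let $A$ be a noetherian AS regular domain of dimension $d$. Suppose that we are given one of the following.
\begin{enumerate}
\item A dual reflection group for $A$.
\item A grading of $A$ by a group $G$, finite or infinite, such that $A_g\neq0$ for all $g\in G$ and $A$ is a free right $A_e$-module.
\item A reflection Hopf algebra $H$ such that the algebra $A$ is generated by $A^H$ and by homogeneous elements $f$ with $fA^H=A^Hf$.
\end{enumerate}
Then the covariant ring $C(A)$ is a complete intersection of growth type with $\gci(C(A))\le d$, and its Poincar\'e series is rational.
\end{introtheorem}

Case (1) answers \cite[Question 0.7]{KKZ} for every dual reflection group. Case (3) includes every reflection Hopf algebra with central invariants. The bound $d$ is attained by nonabelian groups in \cite{AE}.

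The idea of the proof is that all structure constants of $A$ over $R$ are normal elements of $R$. The extension is therefore obtained by base change from an algebra $Z$ built from these elements. Our third result shows that $Z$ is commutative up to a cocycle twist.

\begin{introtheorem}\label{thm:normal}
Let $R$ be a finitely generated connected graded domain. If $a,b\in R$ are nonzero homogeneous normal elements, then $ab=\lambda ba$ for some $\lambda\in\kk^\times$.
\end{introtheorem}

For AS regular algebras satisfying a polynomial identity, this is close to the theorem of Liu, Wu and Zhu that ozone groups are abelian \cite{LWZ}, which answered a question of \cite{CGWZ}.

The algebra $Z$ may be singular, and its Betti numbers may grow exponentially. But the action of $\Tor^Z_*(\kk,\kk)$ on the bar construction of $R$ only involves finitely many generators, and Theorem \ref{thm:main} becomes a statement about modules over a skew polynomial and exterior algebra. There we adapt two ideas from commutative algebra. The first is the multiplicativity of Poincar\'e series under derived tensor products, which underlies the join formulas of \cite{DS,IPS}. The second is the inequality between level and codimension of Avramov, Buchweitz, Iyengar and Miller \cite{ABIM}. Differential graded methods for color commutative algebras were developed by Ferraro and Moore \cite{FM}.

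Our last result shows that the hypothesis in Theorem \ref{thm:cov}(3) cannot be dropped.

\begin{introtheorem}\label{thm:ex}
The group algebra of $S_3$ is a reflection Hopf algebra for an Ore extension $A=\kk[x,y][t;\delta]$, generated in degree one, such that $\dim\Ext^n_{C(A)}(\kk,\kk)=2^n$ for all $n$.
\end{introtheorem}

So the Hopf algebra form of \cite[Question 0.7]{KKZ} has a negative answer. An action is \emph{tepid} if $A(A^H)_+=(A^H)_+A$, and the action in Theorem \ref{thm:ex} is not. Kirkman and Zhang had already found a non-tepid reflection Hopf algebra whose covariant ring is not Frobenius \cite[Example 4.2]{KZ}. We do not settle the question for tepid actions outside Theorem \ref{thm:cov}, and we do not prove that the Ext-algebra of the fibre is noetherian.

\subsection*{Organization of the paper}
Section \ref{sec:pre} fixes our conventions, and Theorem \ref{thm:normal} is proved in Section \ref{sec:normal}. Section \ref{sec:bar} expresses the bar constructions of $A$ and $C$ as derived tensor products, and Section \ref{sec:dg} estimates such products. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorems \ref{thm:cov} and \ref{thm:ex} in Section \ref{sec:cov}.

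\section{Preliminaries}\label{sec:pre}

In this section we collect standard facts on growth, bar constructions and cocycle twists.

Connected graded algebras are finite-dimensional in each degree. Their degree is called the \emph{internal} degree and is written $\deg$. The homological degree of an element $x$ of a complex is $|x|$. For a complex $X$ of graded vector spaces we put
\[
P(X)=\sum_{n,j}\dim H_n(X)_j\,y^ns^j,
\]
and we write $\preceq$ for coefficientwise inequality of series. We use the following form of \eqref{eq:gci}:
\begin{equation}\label{eq:abel}
\gci(D)=\inf\big\{a\ge0\mid(1-y)^aP_D(y,1)\text{ is bounded on }0<y<1\big\}.
\end{equation}
Indeed, let $B_n$ be the $n$-th partial sum of the coefficients of $P_D(y,1)$. Then $P_D(y,1)=(1-y)\sum_nB_ny^n$, and $B_n\le4P_D(1-1/n,1)$ for $n\ge2$.

For a connected graded algebra $D$, the spaces $D^{\otimes n}$ form a simplicial graded vector space $D^{\otimes\bullet}$. The inner faces multiply two adjacent factors, the two outer faces apply the augmentation to the first or the last factor, and the degeneracies insert $1$. Its normalized chain complex is the bar construction $\BAR(D)$. This complex is finite-dimensional in each internal degree, and its homology is $\Tor^D_*(\kk,\kk)$.

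Let $L$ be an abelian group and let $\chi\colon L\times L\to\kk^\times$ be a bicharacter with $\chi(\gamma,\gamma)=1$ for all $\gamma$. An $L$-graded differential graded (dg) algebra is \emph{$\chi$-commutative} if
\[
tt'=(-1)^{|t||t'|}\chi(\gamma,\gamma')\,t't
\]
for all homogeneous $t,t'$ of $L$-degrees $\gamma,\gamma'$. Since $\kk^\times$ is divisible, $H^2(L,\kk^\times)\cong\Hom(\bigwedge^2L,\kk^\times)$, so $\chi$ is the commutator of a $2$-cocycle. Twisting by this cocycle is a symmetric monoidal equivalence between $L$-graded complexes with the usual symmetry and $L$-graded complexes with the symmetry modified by $\chi$. This is Scheunert's trick \cite{Sch}.

Let $Z$ be a $\chi$-commutative connected graded algebra, placed in homological degree zero. Write $z^{(j)}\in Z^{\otimes n}$ for the tensor with $z$ in position $j$ and $1$ elsewhere. We make $Z^{\otimes n}$ an algebra by requiring that each map $z\mapsto z^{(j)}$ be a homomorphism and that
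\begin{equation}\label{eq:rel}
z_1\otimes\cdots\otimes z_n=z_1^{(1)}\cdots z_n^{(n)},\qquad
z^{(i)}z'^{(j)}=\chi(\gamma,\gamma')\,z'^{(j)}z^{(i)}\quad(z\in Z_\gamma,\ z'\in Z_{\gamma'}).
\end{equation}
Then $Z^{\otimes\bullet}$ is a simplicial algebra, and the shuffle product makes $\BAR(Z)$ a $\chi$-commutative dg algebra.

\begin{lemma}\label{lem:formal}
There is a quasi-isomorphism of $L$-graded dg algebras $\widetilde S\to\BAR(Z)$, where $\widetilde S$ is a free $\chi$-commutative algebra with zero differential. The generators of $\widetilde S$ have positive homological and internal degrees, and there are finitely many in each internal degree.
\end{lemma}

\begin{proof}
After twisting we may assume that $\chi=1$. Then $\Tor^Z_*(\kk,\kk)$ is a connected graded commutative Hopf algebra in characteristic zero. By the Hopf--Leray theorem \cite[\S7]{MM}, it is free on any homogeneous lift of a basis of its indecomposables. Choose these lifts homogeneous for all three gradings, and send each one to a cycle representing it. The last assertion holds because $\BAR(Z)$ is $\kk$ in homological degree zero and in internal degree zero, and is finite-dimensional in each internal degree.
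\end{proof}

\section{Normal elements}\label{sec:normal}

In this section we prove Theorem \ref{thm:normal} and define the algebra $Z$. Let $R$ be a finitely generated connected graded domain. Its group $\Aut(R)$ of graded automorphisms acts on the right, written $r\mapsto r^\gamma$. A homogeneous element $a$ of a graded algebra containing $R$ has \emph{type} $\gamma\in\Aut(R)$ if
\[
ra=ar^\gamma\quad\text{for all }r\in R.
\]
A nonzero homogeneous element of $R$ has a type exactly when it is normal, and its type is then unique. A product of elements of types $\gamma$ and $\gamma'$ has type $\gamma\gamma'$. If $a\in R$ has type $\gamma$ and $\beta\in\Aut(R)$, then $a^\beta$ has type $\beta^{-1}\gamma\beta$.

\begin{lemma}\label{lem:finite}
For each $m$, the nonzero normal elements of $R_m$ have only finitely many types.
\end{lemma}

\begin{proof}
Let $R$ be generated in degrees at most $e$. Since $R$ is a domain, the spaces $aR_j$ and $R_ja$ are the fibres at $[a]$ of two subbundles of the trivial bundle on $\mathbb P(R_m)$ with fibre $R_{m+j}$. The set $Y$ where these subbundles agree for all $j\le e$ is closed, and it consists of the classes of the normal elements. Give $Y$ its reduced structure. The type of $a$ acts on $R_j$ as right multiplication by $a$ followed by the inverse of left multiplication by $a$. Hence it defines a morphism from $Y$ to the affine space $\prod_{j\le e}\operatorname{End}_\kk(R_j)$. Since $Y$ is projective, this morphism has finite image.
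\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:normal}}]
The nonzero homogeneous normal elements form an Ore set, and the corresponding localization $Q$ of $R$ is a domain. Since $\kk$ is algebraically closed, every element of $Q$ which is algebraic over $\kk$ is a scalar. Let $\Gamma\subseteq Q^\times$ be the subgroup generated by $a$, $b$ and $\kk^\times$. It acts on $R$ by the graded automorphisms $r\mapsto u^{-1}ru$.

By Lemma \ref{lem:finite}, the elements $u\in\Gamma$ for which $u^{-1}au$ has the same type as $a$ form a subgroup of finite index. For such $u$, the element $z=u^{-1}au\,a^{-1}$ commutes with $R$, so it is central in $Q$. Hence
\[
z^na=u^{-n}au^n\in R_{\deg a}\quad(n\ge0).
\]
This space is finite-dimensional, so $z$ is algebraic, and $z\in\kk^\times$. Thus the image of $a$ in $\Gamma/\kk^\times$ has a centralizer of finite index. The same is true of $b$, so the centre of $\Gamma/\kk^\times$ has finite index. By Schur's theorem, a group with this property has a finite commutator subgroup. Therefore a power of $aba^{-1}b^{-1}$ is a scalar, and so $aba^{-1}b^{-1}$ is a scalar.
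\end{proof}

Let $L\subseteq\Aut(R)$ be the subgroup generated by the types of the nonzero homogeneous normal elements. It is abelian by Theorem \ref{thm:normal}. If $a$ and $b$ have types $\alpha$ and $\beta$, the relation $ab=\lambda ba$ can be written as $a^\beta=\lambda a$, and also as $b^\alpha=\lambda^{-1}b$. So $\lambda=\chi(\alpha,\beta)$ depends only on the two types. It is multiplicative in each variable, and $\chi(\alpha,\alpha)=\chi(\alpha,\beta)\chi(\beta,\alpha)=1$. Hence $\chi$ extends to a bicharacter of $L$ with $\chi(\gamma,\gamma)=1$ for all $\gamma$.

Let $Z_\gamma\subseteq R$ be the span of the homogeneous elements of type $\gamma$, and form the external direct sum
\[
Z=\bigoplus_{\gamma\in L}Z_\gamma.
\]
By Lemma \ref{lem:finite}, $Z$ is finite-dimensional in each degree. It is thus a connected graded algebra, it is $\chi$-commutative, and
\begin{equation}\label{eq:eigen}
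z^\beta=\chi(\gamma,\beta)\,z\quad(z\in Z_\gamma,\ \beta\in L).
\end{equation}
The whole group $\Aut(R)$ acts on $Z$ by algebra automorphisms, with $\beta$ sending $Z_\gamma$ to $Z_{\beta^{-1}\gamma\beta}$.

\section{Bar constructions of a normalizing extension}\label{sec:bar}

In this section we relate $\BAR(A)$ and $\BAR(C)$ to $\BAR(Z)$. We keep the notation of Section \ref{sec:normal}, and we let $A=\bigoplus_if_iR$ be a free normalizing extension with fibre $C$. The relation $rf_i=f_ir^{\sigma_i}$ defines a surjective graded endomorphism $\sigma_i$ of $R$, hence an automorphism. So $f_i$ has type $\sigma_i$, and the elements $f_i$ are also a basis of the left $R$-module $A$.

For $\beta\in\Aut(R)$, let $B_\beta\subseteq A$ be the span of the homogeneous elements of type $\beta$. The external direct sum $B=\bigoplus_\beta B_\beta$ is an $\Aut(R)$-graded algebra containing $Z$, with an evident homomorphism $B\to A$. In $B$ we have
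\begin{equation}\label{eq:zb}
zb=bz^\beta\quad(z\in Z_\gamma,\ b\in B_\beta),
\end{equation}
because the two sides are equal in $A$ and both lie in the summand $B_{\gamma\beta}$.

\begin{lemma}\label{lem:B}
The elements $f_i\in B_{\sigma_i}$ form a basis of the right $Z$-module $B$. In particular $B$ is connected graded, and the map $B\to A$ induces an isomorphism $B/BZ_+\cong C$.
\end{lemma}

\begin{proof}
Let $a=\sum_if_ir_i\in A$ be homogeneous. For $r\in R$ we have $ra=\sum_if_ir^{\sigma_i}r_i$ and $ar^\beta=\sum_if_ir_ir^\beta$. So $a$ has type $\beta$ if and only if every $r_i$ has type $\sigma_i^{-1}\beta$. This proves the first assertion. It follows that both $B/BZ_+$ and $C$ have the images of the $f_i$ as a basis.
\end{proof}

A left dg module $N$ over a $\chi$-commutative dg algebra $T$ is called \emph{equivariant} if $L$ acts on it by degree-preserving automorphisms of complexes such that
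\begin{equation}\label{eq:equiv}
(tv)^\beta=\chi(\gamma,\beta)\,t\,v^\beta\quad(t\in T_\gamma,\ v\in N,\ \beta\in L).
\end{equation}
The module $N$ is not required to be $L$-graded.

\begin{proposition}\label{prop:bar}
Put $T=\BAR(Z)$. Then $\BAR(B)$ is a right dg $T$-module, $\BAR(R)$ is an equivariant left dg $T$-module, and there are quasi-isomorphisms
\[
\BAR(B)\Lt_T\BAR(R)\simeq\BAR(A),\qquad\BAR(B)\Lt_T\kk\simeq\BAR(C).
\]
\end{proposition}

\begin{proof}
We first work with simplicial modules. Let $\mathbf b=b_1\otimes\cdots\otimes b_n$ with $b_j\in B_{\beta_j}$, and put $w_j=\beta_{j+1}\cdots\beta_n$. Let $\mathbf r=r_1\otimes\cdots\otimes r_n\in R^{\otimes n}$ and $z\in Z_\gamma$. Define
\begin{align}
\mathbf b\cdot z^{(j)}&=b_1\otimes\cdots\otimes b_jz^{w_j^{-1}}\otimes\cdots\otimes b_n,\label{eq:right}\\
z^{(j)}\cdot\mathbf r&=r_1^{\gamma^{-1}}\otimes\cdots\otimes r_{j-1}^{\gamma^{-1}}\otimes zr_j\otimes r_{j+1}\otimes\cdots\otimes r_n,\label{eq:left}\\
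\Phi(\mathbf b\otimes\mathbf r)&=b_1r_1^{w_1^{-1}}\otimes\cdots\otimes b_nr_n^{w_n^{-1}}\in A^{\otimes n}.\label{eq:phi}
\end{align}
The element $z^{w_j^{-1}}$ has type $w_j\gamma w_j^{-1}$. Hence passing from $\mathbf b$ to $\mathbf b\cdot z^{(j)}$ replaces $w_i$ by $w_i\gamma$ for $i<j$, and leaves $w_i$ unchanged for $i\ge j$.

For fixed $j$, each of \eqref{eq:right} and \eqref{eq:left} is an action of $Z$. Let $i<j$ and $z'\in Z_{\gamma'}$. The tensor $(\mathbf b\cdot z'^{(j)})\cdot z^{(i)}$ differs from $(\mathbf b\cdot z^{(i)})\cdot z'^{(j)}$ only in that $z$ is replaced by $z^{\gamma'^{-1}}$, which is $\chi(\gamma,\gamma')^{-1}z$ by \eqref{eq:eigen}. The tensor $z'^{(j)}\cdot(z^{(i)}\cdot\mathbf r)$ differs from $z^{(i)}\cdot(z'^{(j)}\cdot\mathbf r)$ in the same way, since $L$ is abelian. So the relations \eqref{eq:rel} are respected, and $Z^{\otimes n}$ acts on $B^{\otimes n}$ from the right and on $R^{\otimes n}$ from the left. The diagonal action of $L$ on $R^{\otimes n}$ satisfies \eqref{eq:equiv}, again by \eqref{eq:eigen}.

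These actions and the map $\Phi$ commute with faces and degeneracies. For the face which multiplies the positions $j$ and $j+1$, the nontrivial verifications are
\begin{gather*}
b_jz^{w_j^{-1}}b_{j+1}=b_jb_{j+1}z^{w_{j+1}^{-1}},\qquad
r_j^{\gamma^{-1}}zr_{j+1}=zr_jr_{j+1},\\
b_jr_j^{w_j^{-1}}\,b_{j+1}r_{j+1}^{w_{j+1}^{-1}}=b_jb_{j+1}(r_jr_{j+1})^{w_{j+1}^{-1}}.
\end{gather*}
They follow from \eqref{eq:zb}, the definition of a type, and $w_j^{-1}\beta_{j+1}=w_{j+1}^{-1}$. For the last face and the degeneracies it suffices to note that nonzero scalars have trivial type. The first face is immediate.

The effect of \eqref{eq:right} on the elements $w_i$ shows that $\Phi(\mathbf b\cdot z^{(j)}\otimes\mathbf r)=\Phi(\mathbf b\otimes z^{(j)}\cdot\mathbf r)$. Moreover
\[
\mathbf b\cdot z_1^{(1)}\cdots z_n^{(n)}=b_1z_1^{w_1^{-1}}\otimes\cdots\otimes b_nz_n^{w_n^{-1}}.
\]
By Lemma \ref{lem:B}, the tensors $f_{i_1}\otimes\cdots\otimes f_{i_n}$ are therefore a basis of $B^{\otimes n}$ over $Z^{\otimes n}$. The map $\Phi$ sends $(f_{i_1}\otimes\cdots\otimes f_{i_n})\otimes R^{\otimes n}$ bijectively onto $f_{i_1}R\otimes\cdots\otimes f_{i_n}R$. So $\Phi$ and the projection $B\to C$ induce simplicial isomorphisms
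\begin{equation}\label{eq:simp}
B^{\otimes\bullet}\otimes_{Z^{\otimes\bullet}}R^{\otimes\bullet}\cong A^{\otimes\bullet},\qquad
B^{\otimes\bullet}\otimes_{Z^{\otimes\bullet}}\kk\cong C^{\otimes\bullet}.
\end{equation}

We now pass to normalized chains, where the shuffle maps give the dg module structures. Consider the bisimplicial space
\[
X_{p,n}=B^{\otimes n}\otimes(Z^{\otimes n})^{\otimes p}\otimes R^{\otimes n},
\]
which for fixed $n$ is the two-sided bar construction over $Z^{\otimes n}$. Since $B^{\otimes n}$ is free over $Z^{\otimes n}$, the total complex of $X$ is quasi-isomorphic to $\BAR(A)$ by \eqref{eq:simp}. By the Eilenberg--Zilber theorem, the shuffle map from $\BAR(B)\otimes T^{\otimes p}\otimes\BAR(R)$ to the normalized chains of $X_{p,\bullet}$ is a quasi-isomorphism. These maps commute with the faces in the direction $p$, because shuffles are natural and associative. So the total complex of $X$ also computes $\BAR(B)\Lt_T\BAR(R)$. The second quasi-isomorphism is obtained by replacing $R^{\otimes\bullet}$ with $\kk$.
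\end{proof}

\section{Modules over skew polynomial and exterior algebras}\label{sec:dg}

In this section $S$ is a free $\chi$-commutative algebra with zero differential, on finitely many generators $x_1,\dots,x_m$ of positive homological and internal degrees. Let $c$ be the number of generators of odd homological degree. Dg modules are internally graded and bounded below in both degrees.

As an algebra, $S$ is a skew polynomial ring modulo the squares of $c$ of its variables. It is Koszul for the grading by word length \cite{Pri}. Its Koszul dual $\Sigma$ is a skew polynomial ring, on variables of cohomological degrees $|x_i|+1$, modulo the squares of the other $m-c$ variables. The Koszul complex $K=\Sigma^*\otimes S$ is a semifree resolution of the right $S$-module $\kk$, and it has a commuting action of $\Sigma$. There is a similar resolution $S\otimes\Sigma^*$ of the left module $\kk$. Filtering $D\otimes\Sigma^*$ by the word length in $\Sigma^*$, we get for every right dg $S$-module $D$
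\begin{equation}\label{eq:EM}
P(D\Lt_S\kk)\preceq P(D)\,\Pi,\qquad
\Pi(y,s)=\frac{\prod_{|x_i|\text{ even}}(1+y^{|x_i|+1}s^{\deg x_i})}{\prod_{|x_i|\text{ odd}}(1-y^{|x_i|+1}s^{\deg x_i})}.
\end{equation}

The algebra $\Sigma$ is noetherian with $\GKdim\Sigma=c$. A finitely generated bigraded $\Sigma$-module $V$ has a rational Hilbert series. The pole order at $y=1$ of its Hilbert series in the cohomological degree is $\GKdim V$. Since $\Sigma$ is the quotient of a skew polynomial ring by a regular sequence of normal elements, it is Cohen--Macaulay \cite[Theorem 5.10]{Lev}, that is,
\begin{equation}\label{eq:CM}
\GKdim V=c-\min\{i\mid\Ext^i_\Sigma(V,\Sigma)\neq0\}\quad(V\neq0).
\end{equation}

\begin{lemma}\label{lem:product}
Let $M$ be a right dg $S$-module and $N$ an equivariant left dg $S$-module. Then $M\Lt_SN$ is a right dg $S$-module, and
\[
(M\Lt_SN)\Lt_S\kk\simeq(M\Lt_S\kk)\otimes(\kk\Lt_SN).
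\]
\end{lemma}

\begin{proof}
For $t\in S_\gamma$ and $v\in N$ put $v\cdot t=(-1)^{|v||t|}\,t\,v^\gamma$. Let $t'\in S_{\gamma'}$. Omitting the usual signs, \eqref{eq:equiv} gives
\[
(v\cdot t)\cdot t'=\chi(\gamma,\gamma')\,t't\,v^{\gamma\gamma'}=v\cdot(tt'),\qquad
(t'v)\cdot t=\chi(\gamma',\gamma)\,tt'v^\gamma=t'(v\cdot t).
\]
So every equivariant module is a dg bimodule, functorially, and $NS_+=S_+N$.

The group $L$ acts on $S$ by $t^\beta=\chi(\gamma,\beta)t$. The bar resolution $F\to N$ is equivariant for the diagonal action. It has an exhaustive filtration with factors $S\otimes U_p$, where each $U_p$ is a complex with an action of $L$. Each map $U_p\otimes S\to S\otimes U_p$, $u\otimes t\mapsto(1\otimes u)\cdot t$, is bijective. Hence $F$ computes derived tensor products on both sides, and
\[
(M\Lt_SN)\Lt_S\kk\simeq M\Lt_S(F/FS_+)=M\Lt_S(F/S_+F).
\]
The complex $F/S_+F$ represents $\kk\Lt_SN$, and the left action of $S$ on it factors through $\kk$. This proves the lemma.
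\end{proof}

The next lemma is a skew version of the level inequality of \cite{ABIM}, for which we give a direct proof.

\begin{lemma}\label{lem:level}
Let $N$ be a left dg $S$-module with finite-dimensional homology.
\begin{enumerate}
\item The series $P(\kk\Lt_SN)$ is rational. The same holds for right modules.
\item If $H_0(N)\neq0$ and $H_n(N)=0$ for $n<0$ and for $n>d$, then there is $\varepsilon>0$ such that
\[
P(\kk\Lt_SN)(y,1)\ge\varepsilon\,(1-y)^{d-c}\quad(0<y<1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the graded dual of $K\otimes_SN$. It is a dg $\Sigma$-module, and $P(\kk\Lt_SN)$ is the Hilbert series of $V=H(X)$. The functor $N\mapsto X$ is exact and sends $\kk$ to $\Sigma$. Since $S$ is $\kk$ in homological degree zero, the homological truncations of $N$ are submodules, and the successive quotients are quasi-isomorphic to shifts of the trivial modules $H_n(N)$. So $X$ is an iterated extension of finitely generated free $\Sigma$-modules, one for each nonzero $H_n(N)$. In particular $V$ is finitely generated, which proves (1).

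In (2) there are at most $d+1$ such free modules, and $V\neq0$ because $H_0(\kk\Lt_SN)=H_0(N)$. By \eqref{eq:CM}, it suffices to show that $\Ext^i_\Sigma(V,\Sigma)\neq0$ for some $i\le d$. Suppose the contrary. Choose a free resolution $F_\bullet\to V$ and realize it, after shifting the $F_i$, by exact triangles of dg $\Sigma$-modules
\[
F_i\longrightarrow X_i\xrightarrow{\ g_i\ }X_{i+1}\longrightarrow F_i[1],\qquad X_0=X,\quad H(g_i)=0.
\]
We claim that every morphism $f$ from $X$ to a shift of $\Sigma$ in the derived category factors through $X_{d+1}$. Assume that $f$ factors through a morphism $f_i$ defined on $X_i$, with $i\le d$. The restriction of $f_i$ to $F_i$ is an $i$-cocycle of $\Hom_\Sigma(F_\bullet,\Sigma)$. If $i=0$, it vanishes. If $i>0$, it is the coboundary of a map $h$ defined on $F_{i-1}[1]$, and we subtract from $f_i$ the composite of $X_i\to F_{i-1}[1]$ with $h$. This does not change $f$. In both cases $f_i$ now vanishes on $F_i$, so it factors through $X_{i+1}$. The claim follows by induction.

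A morphism which is zero on homology is annihilated by every morphism from a free module. By induction on the number of free modules from which $X$ is built, $g_d\cdots g_0=0$. This is the ghost lemma. So there is no nonzero morphism from $X$ to a shift of $\Sigma$. As $X$ is built from such shifts, its identity morphism is zero, which contradicts $V\neq0$.
\end{proof}

\section{Growth of the fibre}\label{sec:main}

In this section we combine the previous results to prove Theorem \ref{thm:main}.

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:main}}]
Put $d=\gldim R$. Since $C=\kk\otimes_RA$ and $A$ is a free left $R$-module, we have $\Tor^A_q(C,\kk)\cong\Tor^R_q(\kk,\kk)$. These are finite-dimensional graded $C$-modules, hence iterated extensions of shifts of $\kk$. The change of rings spectral sequence
\[
\Tor^C_p\big(\kk,\Tor^A_q(C,\kk)\big)\Longrightarrow\Tor^A_{p+q}(\kk,\kk)
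\]
gives $P_A\preceq P_CP_R$. Since $P_R$ is a polynomial, $\gci(A)\le\gci(C)$.

We turn to the upper bound. The algebra $R$ is finitely generated, because $\Tor_1^R(\kk,\kk)$ is finite-dimensional. So Sections \ref{sec:normal} and \ref{sec:bar} apply. Restrict the modules of Proposition \ref{prop:bar} along the quasi-isomorphism $\widetilde S\to\BAR(Z)$ of Lemma \ref{lem:formal}. This does not change their derived tensor products.

Let $\ell$ be the largest internal degree occurring in $\Tor^R_*(\kk,\kk)$. The part of $\BAR(R)$ of internal degree greater than $\ell$ is an acyclic equivariant submodule. Let $N$ be the quotient by this submodule, and let $S$ be the quotient of $\widetilde S$ by its generators of internal degree greater than $\ell$. These generators annihilate $N$. So $N$ is an equivariant dg $S$-module with homology $\Tor^R_*(\kk,\kk)$, and $S$ is as in Section \ref{sec:dg}. Put
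\[
M=\BAR(B)\Lt_{\widetilde S}S,\qquad D=M\Lt_SN.
\]
By Proposition \ref{prop:bar}, $M\Lt_S\kk\simeq\BAR(C)$ and $D\simeq\BAR(A)$ as complexes. Lemma \ref{lem:product} and \eqref{eq:EM} now give
\begin{equation}\label{eq:key}
P_C\cdot P(\kk\Lt_SN)=P(D\Lt_S\kk)\preceq P_A\,\Pi.
\end{equation}
The function $(1-y)^c\,\Pi(y,1)$ is bounded on $0<y<1$. Lemma \ref{lem:level}(2) applies to $N$, so there is a constant $\kappa$ with
\[
P_C(y,1)\le\kappa\,(1-y)^{-d}\,P_A(y,1)\quad(0<y<1).
\]
By \eqref{eq:abel}, $\gci(C)\le\gci(A)+d$.

Finally, suppose that $\Tor^A_*(\kk,\kk)$ is finite-dimensional. Then both $N$ and $D$ have finite-dimensional homology. By Lemma \ref{lem:level}(1), the equality in \eqref{eq:key} expresses $P_C$ as a quotient of two rational functions.
\end{proof}

\begin{example}\label{ex:sharp}
If $A=R\otimes C$, then $P_A=P_RP_C$ and the lower bound is an equality. If $A=\kk[x_1,\dots,x_d]$ and $R=\kk[x_1^2,\dots,x_d^2]$, then $P_C=(1-ys)^{-d}$ and the upper bound is an equality.
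\end{example}

\section{Covariant rings}\label{sec:cov}

In this section we prove Theorems \ref{thm:cov} and \ref{thm:ex}. We use the fact that, for a reflection Hopf algebra $H$, the algebra $A$ is free over $A^H$ on both sides \cite[Lemma 3.3]{KKZ}.

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:cov}}]
Let $R$ be $A_e$ or $A^H$. In each case $R$ is a domain and $A$ is a free right $R$-module. Moreover $R$ is a direct summand of the $R$-bimodule $A$. So $JA\cap R=J$ for every right ideal $J$ of $R$, and $R$ is right noetherian. A free resolution of $\kk_A$ of length $d$ is also a free resolution over $R$. Hence $\gldim R\le d$ and $\Tor^R_*(\kk,\kk)$ is finite-dimensional. Since $\Tor^A_*(\kk,\kk)$ is finite-dimensional, $\gci(A)=0$. By Theorem \ref{thm:main}, it remains to show that $A$ is a free normalizing extension of $R$, whose fibre is then $C(A)$.

In case (1), we have $A_g=f_gR=Rf_g$ for a homogeneous element $f_g$, for every $g\in G$, by \cite[Theorem 0.3(1)]{KKZ}.

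In case (2), the right $R$-module $A_g$ is graded projective, hence graded free. Left multiplication by a nonzero element of $A_{g^{-1}}$ embeds it in the right noetherian domain $R$, so it has rank one. Write $A_g=f_gR$ with $f_g$ homogeneous. Then $Rf_g\subseteq f_gR$, and equality holds because the two sides have the same Hilbert series.

In case (3), products of normalizing elements are normalizing. So the homogeneous normalizing elements generate the right $R$-module $A$. Choose among them a family whose image is a basis of $A/AR_+$. Since $A$ is free, this family is a basis of $A$ over $R$ by the graded Nakayama lemma.
\end{proof}

\begin{example}
Let $A=\kk\langle a,b\rangle/(a^2b-ba^2,\ ab^2-b^2a)$, a noetherian AS regular domain of dimension three. Grade it by the infinite dihedral group, giving $a$ and $b$ the degrees of the two generating involutions. Then $A_e=\kk[a^2,b^2]$, and $A$ is free over $A_e$ on the alternating words in $a$ and $b$. The covariant ring is $\kk\langle a,b\rangle/(a^2,b^2)$, with Poincar\'e series $(1+ys)/(1-ys)$. So $\gci(C(A))=1$, and both inequalities of Theorem \ref{thm:main} are strict.
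\end{example}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:ex}}]
Let $\omega$ be a primitive cube root of unity, and let $W\cong S_3$ be generated by the automorphisms $(x,y)\mapsto(\omega x,\omega^2y)$ and $(x,y)\mapsto(y,x)$ of $\kk[x,y]$. Both commute with the derivation $\delta$ defined by
\[
\delta(x)=y^2,\qquad\delta(y)=x^2.
\]
So $W$ acts faithfully on $A=\kk[x,y][t;\delta]$, with $t$ fixed and of degree one. It acts on $A=\bigoplus_n\kk[x,y]t^n$ through the coefficients, and hence
\[
A^W=\kk[xy,\,x^3+y^3][t;\delta].
\]
Both $A$ and $A^W$ are graded Ore extensions of polynomial rings in two variables, so they are noetherian AS regular domains of dimension three.

The ideal generated by $(A^W)_+$ contains $t$ and $xy$, and therefore also $tx-xt=y^2$ and $ty-yt=x^2$. So it contains $A_n$ for all $n\ge2$, and its component of degree one is $(A^W)_1=\kk t$. Thus
\[
C(A)=\kk[x,y]/(x,y)^2.
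\]
The augmentation ideal of this algebra has square zero and dimension two. So the differential of its bar construction vanishes, and $\dim\Ext^n_{C(A)}(\kk,\kk)=2^n$.
\end{proof}

\end{document}
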